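\documentclass[11pt]{article}
\usepackage{a4,parskip,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\f}{{\bf f}}
\newcommand{\sgn}{{\rm sign}}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\centerline{\bf Wide ReLU networks with weight decay adapt to the number of neurons}

\vskip .1in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract} We prove a sharp oracle inequality for two-layer ReLU networks of unrestricted width, fitted by least squares with weight decay to $n$ noisy observations with Gaussian inputs in $\R^d$. Compared with a network of $s$ neurons, the estimator loses a term of order $sd/n$ up to logarithms, provided the positive neurons of that network are separated from its negative ones. Earlier width-free risk bounds were of nonparametric order. We also find the exact logarithmic factor. When the regression function is a network with $s$ pairwise non-parallel neurons and $n$ is large, the in-sample squared error of the best tuned estimator is $\sigma^2sd\log n/n$, up to universal constants. The lower bound holds for all values of the tuning parameter simultaneously.

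\section{Introduction}

This paper is about least squares regression with a two-layer ReLU network and weight decay. Weight decay acts as a total variation penalty on the measure that describes the hidden layer (\cite{NTS}, \cite{Bach}). We ask whether the estimator adapts to the number of neurons that the signal needs, however many neurons it is given.

We observe
$$Y_i=f^0(X_i)+\epsilon_i,\qquad i=1,\ldots,n,$$
where $X_i\sim{\cal N}(0,I_d)$ and $\epsilon_i\sim{\cal N}(0,\sigma^2)$ are all independent, $d\ge2$, $n\ge3$ and $\sigma>0$. For $w\in\R^d$ let $\phi_w(x):=(w\cdot x)_+$. Given a width $N$ and a tuning parameter $\lambda>0$, the estimator is $\hat f=\sum_{k=1}^N\hat\alpha_k\phi_{\hat w_k}$, where the weights are any minimizer of
$$\frac1{2n}\sum_{i=1}^n\Big(Y_i-\sum_{k=1}^N\alpha_k\phi_{w_k}(X_i)\Big)^2+\frac\lambda2\sum_{k=1}^N(\alpha_k^2+|w_k|^2).$$

A network with $s$ neurons has $sd$ parameters, so one hopes for the rate $sd/n$ even when $N$ exceeds $n$. To our knowledge it has been open whether this rate is attained. We show that it is, up to logarithms, as soon as $n$ exceeds $sd$ by a logarithmic factor and neurons of opposite sign are well separated (Theorem \ref{general}). We then show that the price of a wide network is exactly one factor $\log n$ (Theorems \ref{sharp} and \ref{lower}). The results concern global minimizers and networks without bias terms. We do not study training algorithms.

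The method comes from van de Geer's analysis of logistic regression with a total variation penalty \cite{vdG}, which builds on \cite{DHL} and \cite{OvdG}. There, each possible jump gets a weight that decreases near the jumps of the oracle. Entropy bounds control the weighted empirical process, and an interpolating vector shows that the penalty can pay for these weights. In our setting, a neuron at distance $r$ from the oracle has weight $r^{3/2}$. The usual dual certificates (\cite{CFG}, \cite{TBR}, and \cite{ZG} for networks) leave a margin of order $r^2$, which is too small. We construct interpolating polynomials that supply the missing margin one dyadic scale at a time, at a cost that does not depend on $d$. To avoid redundant logarithms we choose their coefficients after seeing the noise.

Width-free risk bounds for norm-controlled networks are given in \cite{Bach}, \cite{PN}, \cite{WL}, \cite{YZ} and \cite{LLS}, for bounded inputs. For a target of bounded variation norm the rates are $\sqrt{d/n}$ and $n^{-(d+3)/(2d+3)}$, up to logarithms, and they do not improve when the target is a small network. Bounds of order $1/n$ grow with the fitted width \cite{WL}, or take it equal to the true width \cite{AS23}. For univariate trend filtering, adaptation to the number of knots is proved in \cite{GLCS} and \cite{OvdG}.

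Wide networks with a small target are studied in several papers. In \cite{AS21} the observations are noiseless and the target has orthogonal, positive neurons. The noisy case in \cite{WHCP} is that of a linear target. The papers \cite{ZGJ} and \cite{ZG} analyze gradient descent on the population loss, and \cite{DBC} uses dual certificates to study the sparsity of minimizers. From \cite{ZGJ} and \cite{ZG} we take the linearization of each neuron at the nearest target neuron and the use of Hermite test functions of high degree.

Section \ref{oracle.section} states the oracle inequalities and Section \ref{lower.section} the lower bounds. Section \ref{standard.section} collects the tools. Sections \ref{general.proof}, \ref{sharp.proof} and \ref{lower.proof} contain the proofs.

\section{Sharp oracle inequalities}\label{oracle.section}

We write $|\cdot|$ for the Euclidean norm of a vector or tensor and $\|\cdot\|$ for the norm of $L_2({\cal N}(0,I_d))$. The empirical inner product is $\langle f,g\rangle_n:=\sum_if(X_i)g(X_i)/n$, with norm $\|\cdot\|_n$, and we use it for vectors in $\R^n$ as well. The letters $c$ and $C$ denote positive universal constants, and $\lesssim$, $\gtrsim$, $\asymp$ hide such constants. Throughout,
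$$L:=\log n,\qquad \nu:=\frac{d+L}n,\qquad \eta^2:=\frac{dL^5}n .$$

The oracle is a fixed network
$$\f=\sum_{j=1}^sa_j\phi_{\theta_j},\qquad |\theta_j|=1,\quad a_j\ne0,\quad q_j:=\sgn(a_j).$$
For unit vectors let $\dist(w,w'):=\min(|w-w'|,|w+w'|)$. The separation between opposite signs is
$$\Delta:=1\wedge\min\{\dist(\theta_i,\theta_j):\ q_i\ne q_j\},$$
with $\Delta=1$ when all signs agree. The role of the effective sparsity of \cite{OvdG} is played by
$$\Gamma^2:=sL^{3/2}(L+\Delta^{-3}).$$

\begin{theorem}\label{general}
Suppose that $\Delta>0$, $\Gamma\eta\le c$ and $\lambda\ge C\sigma\sqrt\nu$. Put
$${\cal R}:=\lambda^2\Gamma^2+\eta^2\|a\|_1^2 .$$
With probability at least $1-4/n$ the following hold.

(i) If $N>n$, then whatever $f^0$ is,
$$\|\hat f-f^0\|_n^2\le\|\f-f^0\|_n^2+C{\cal R}.$$

(ii) If $f^0=\f$ and $N\ge s$, then
$$\|\hat f-f^0\|_n^2+\|\hat f-f^0\|^2\le C{\cal R}.$$
\end{theorem}

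The choice $\lambda\asymp\sigma\sqrt\nu$ does not depend on the oracle. Since $\|a\|_1^2\le s|a|^2$, it gives
$${\cal R}\lesssim\Big(\frac{\sigma^2}{\Delta^3}+|a|^2\Big)\frac{sd\log^5n}{n}.$$
Neurons of the same sign may lie arbitrarily close together, and $s$ may be much larger than $d$. In particular, the theorem puts no condition on the directions of a network with positive output weights. This parallels the distinction in \cite{vdG} between monotone jumps and sign changes.

We have not optimized the logarithms in Theorem \ref{general}. The next result does so when no two of the $\theta_j$ are parallel. Let $K$ be the smallest positive integer for which the matrix $((\theta_i\cdot\theta_j)^K)_{i,j}$ has operator norm at most $3/2$. Orthonormal directions have $K=1$. If $|\theta_i\cdot\theta_j|\le\rho<1$ for $i\neq j$, then $K\le\lceil\log(2s)/\log(1/\rho)\rceil$. Define
$$\delta^2(t):=\frac{\sigma^2s(d+t)L}n+\lambda^2sK^{3/2},\qquad \tau:=\frac{s(K^{3/2}+L)dL^6}n .$$

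\begin{theorem}\label{sharp}
Let $1\le t\le L$. Suppose that $\tau\le c$ and
$$\lambda\ge C\sigma\sqrt{\frac{d+t+\log s}n}.$$
With probability at least $1-{\rm e}^{-t}-2/n$, statements (i) and (ii) of Theorem \ref{general} hold with
$${\cal R}:=\delta^2(t)+\tau^3|a|^2 .$$
\end{theorem}

The size of the weights now enters only through a term of third order in $sd/n$. For a fixed oracle, fixed $t$ and the smallest admissible $\lambda$, the leading term is $\sigma^2sd\log n/n$, and its constant does not depend on the geometry of the oracle.

\section{Showing that the logarithm and the separation are needed}\label{lower.section}

The factor $\log n$ cannot be removed by any choice of $\lambda$, even one that depends on the data and on $f^0$.

\begin{theorem}\label{lower}
Let $f^0=\f$, with no two of the $\theta_j$ parallel, and put
$$Q:=\max\Big\{s,\ d,\ K,\ \max_j|a_j|/\sigma,\ \max_j\sigma/|a_j|\Big\}.$$
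Suppose that $n\ge Q^C$ and $N>n$. With probability at least $1-n^{-c}$, for all $\lambda>0$ simultaneously,
$$\|\hat f-f^0\|_n^2\ge c\,\frac{\sigma^2sd\log n}n .$$
\end{theorem}

Together with Theorem \ref{sharp} for $t=5$, this determines the rate.

\begin{corollary}
Let $f^0$ be a network with $s$ pairwise non-parallel neurons. For all sufficiently large $n$ and all $N>n$, with probability at least $0.99$,
$$c\,\frac{\sigma^2sd\log n}n\le\inf_{\lambda>0}\|\hat f-f^0\|_n^2\le C\,\frac{\sigma^2sd\log n}n .$$
\end{corollary}

The power of $\Delta$ in Theorem \ref{general}(ii) cannot be improved either.

\begin{proposition}\label{separation}
Let $0<r\le1/2$, $\nu\le1$ and $\lambda\ge C\sigma\sqrt\nu$. There is a network $f^0$ with three neurons, $\Delta\asymp r$ and $\|a\|_1\asymp\lambda r^{-3}$ such that $\|\hat f-f^0\|^2\ge c\lambda^2\Delta^{-3}$ with probability at least $0.9$.
\end{proposition}

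\section{Standard tools for all three theorems}\label{standard.section}

The hypotheses of each theorem force $n$ to exceed any given universal constant, and they imply $s\le n$. We use this without further comment.

A network is always written as $f=\sum_k\alpha_k\phi_{w_k}$ with $|w_k|=1$ and $\alpha_k\ne0$. With this representation we associate
$$V:=\sum_k|\alpha_k|,\qquad D:=V-\|a\|_1,\qquad h:=f-\f .$$

\begin{lemma}\label{basic}
Let $f=\hat f$. If $N>n$, then
\begin{equation}\label{basic1}
\|\hat f-f^0\|_n^2-\|\f-f^0\|_n^2+\|h\|_n^2\le2(\langle\epsilon,h\rangle_n-\lambda D),
\end{equation}
and for all $w\in\R^d$ and all $k$,
\begin{equation}\label{KKT}
|\langle Y-\hat f,\phi_w\rangle_n|\le\lambda|w|,\qquad \langle Y-\hat f,\phi_{w_k}\rangle_n=\lambda\,\sgn(\alpha_k).
\end{equation}
If $f^0=\f$ and $N\ge s$, then
\begin{equation}\label{basic2}
\|h\|_n^2\le2(\langle\epsilon,h\rangle_n-\lambda D).
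\end{equation}
\end{lemma}

\begin{proof}
The minimum of $(\alpha^2+|w|^2)/2$ over rescalings of a neuron is $|\alpha||w|$. So $\hat f$ minimizes $\|Y-f\|_n^2/2+\lambda V$ over networks with at most $N$ neurons. Comparing with $\f$ gives (\ref{basic2}).

By Carath\'eodory's theorem, the values of any network at the design points can be reproduced with $n+1$ neurons without increasing $V$. For $N>n$, therefore, $\hat f$ is a minimizer over all widths. Compare it with $(1-\beta)\hat f+\beta\f$ and let $\beta\downarrow0$. This gives $\langle Y-\hat f,h\rangle_n\ge\lambda D$, which is (\ref{basic1}). Adding a neuron of small weight, or perturbing $\alpha_k$, gives (\ref{KKT}).
\end{proof}

For a function $P$ on the unit sphere and an integer $m\ge0$ let
$$\Lambda(P):=\sum_k\alpha_kP(w_k)-\sum_ja_jP(\theta_j),\qquad u_m:=\sum_k\alpha_kw_k^{\otimes m}-\sum_ja_j\theta_j^{\otimes m}.$$
If $P(w)=\langle T,w^{\otimes m}\rangle$ for a tensor $T$, then
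\begin{equation}\label{CS}
|\Lambda(P)|\le|T||u_m| .
\end{equation}

\begin{lemma}\label{Hermite}
For even $m\ge2$ we have $|u_m|\lesssim m^{5/4}\|h\|$. For every $z\ge2$ there are even integers $m_l\in[4^lz,2\cdot4^lz]$, $l\ge0$, such that
$$\sum_{l\ge0}(4^lz)^{-3/2}|u_{m_l}|^2\lesssim\|h\|^2 .$$
\end{lemma}

\begin{proof}
Let $c_m$ be the coefficients of the ReLU in the orthonormal Hermite basis. Then $\EE\phi_w(X)\phi_{w'}(X)=\sum_mc_m^2(w\cdot w')^m$ for unit vectors, so $\|h\|^2=\sum_mc_m^2|u_m|^2$, as in \cite{GLM}. For even $m\ge2$, two integrations by parts give
$$c_m^2=\frac{((m-3)!!)^2}{2\pi\,m!}\asymp m^{-5/2}.$$
The intervals in the statement are disjoint, and the $l$-th contains $\gtrsim4^lz$ even integers. Let $m_l$ minimize $|u_m|$ among them.
\end{proof}

\begin{lemma}\label{chaining}
Let $(Z_u)$ be a continuous process on the unit ball of $\R^d$ with $Z_0=0$ and
$$\|Z_u-Z_{u'}\|_{L_q}\le|u-u'|(A_1\sqrt q+A_2q)\quad\text{for all }q\ge2 .$$
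Then $\|\sup_u|Z_u|\|_{L_p}\lesssim A_1\sqrt{d+p}+A_2(d+p)$ for all $p\ge2$.
\end{lemma}

\begin{proof}
Start from $\{0\}$ and take, for $k\ge1$, a $2^{-k}$-net with at most $(3\cdot2^k)^d$ points. Link each point to a nearest point of the previous net. With $q=p+kd$, the largest increment along the links of level $k$ has $L_p$-norm at most
$$(3\cdot2^k)^{d/q}\,2^{1-k}(A_1\sqrt q+A_2q).$$
The first factor is at most 6. Now sum over $k$.
\end{proof}

Let ${\cal A}$ be the class of functions $g$ on $\R^d$ with two properties. First, for some $w,w'$, the function $g$ is linear on each of the sets determined by the signs of $w\cdot x$ and $w'\cdot x$. Second, for some unit vector $u$, we have $|g(x)|\le|u\cdot x|$ for all $x$. This class is symmetric.

\begin{lemma}\label{norms}
Let $n\ge C$. With probability at least $1-2/n$, for all $H\ge0$ and all $g\in H\cdot{\rm conv}({\cal A})$,
$$\|g\|\lesssim\|g\|_n+\eta H .$$
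\end{lemma}

\begin{proof}
We use Theorem 1 of \cite{SST}, which for the squared loss yields the following. Let ${\cal G}$ be a class of functions with values in $[-b,b]$ whose Rademacher complexity is at most $\Re$ for every design of size $n$. Then with probability at least $1-1/n$, all $g\in{\cal G}$ satisfy
$$\|g\|^2\lesssim\|g\|_n^2+L^3\Re^2+b^2L/n .$$

Clip the functions in ${\cal A}$ to $[-L,L]$. Their subgraphs are Boolean combinations of a bounded number of half-spaces of $\R^{d+1}$, and so have VC dimension $\lesssim d$. By Dudley's integral and Theorem 2.6.7 of \cite{VW}, the clipped class and its convex hull have $\Re\lesssim L\sqrt{d/n}$. Hence $\|g\|\lesssim\|g\|_n+\eta$ on this hull.

It remains to show that clipping changes each $g\in{\cal A}$ by $\lesssim\sqrt{d/n}$ in both norms. The change is at most $|u\cdot x|1\{|u\cdot x|>L\}$, which settles the population norm. The Gaussian tail bound for operator norms and a union bound show that, with probability at least $1-1/n$,
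$$\sum_{i\in I}(u\cdot X_i)^2\le C(d+|I|L)$$
for all unit $u$ and all $I\subset\{1,\ldots,n\}$. For $I=\{i:|u\cdot X_i|>L\}$ the left side is at least $|I|L^2$. It is therefore $\lesssim d$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{general.proof}

\subsection{Linearizing the neurons}

Consider the cells
$$W_j:=\{w:\ |w|=1,\ \theta_j\cdot w\ge|\theta_i\cdot w|\text{ for all }i\}.$$
Partition the neurons of $f$ into sets $I_1,\ldots,I_s$ so that, for $k\in I_j$, one of $\pm w_k$ lies in $W_j$. Call that vector $\bar w_k$. Then
$$r_k:=|\bar w_k-\theta_j|=\min_i\dist(w_k,\theta_i)\le\sqrt2,\qquad \theta_j\cdot\bar w_k=1-r_k^2/2 .$$
Define the linearization error
$$R_{\theta,w}(x):=\tfrac12\big(|w\cdot x|-(w\cdot x)\,\sgn(\theta\cdot x)\big),\qquad R_k:=R_{\theta_j,\bar w_k}\quad(k\in I_j).$$
Let ${\cal V}$ be the span of the functions $u\cdot x$ and $(u\cdot x)\,\sgn(\theta_j\cdot x)$, for $u\in\R^d$ and $j\le s$. Its dimension is at most $(s+1)d$. Since $2\phi_w(x)=w\cdot x+|w\cdot x|$, we have
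\begin{equation}\label{decomp}
h-\sum_k\alpha_kR_k\in{\cal V}.
\end{equation}
Let $\Pi$ be the orthogonal projection of $\R^n$ on the evaluation vectors of ${\cal V}$, and put $\epsilon^\perp:=\epsilon-\Pi\epsilon$.

\subsection{The weighted empirical process}

\begin{lemma}\label{process}
For a unit vector $\theta$, $0<r\le3$ and $p\ge2$,
$$\Big\|\sup_{|w-\theta|\le r}|\langle\epsilon,R_{\theta,w}\rangle_n|\Big\|_{L_p}\lesssim\sigma\Big(r^{3/2}\sqrt{\frac{d+p}n}+r\,\frac{d+p}n\Big).$$
The same bound holds with $\epsilon^\perp$ in place of $\epsilon$. With $r=1$ it also holds for $\sup_{|u|\le1}|\langle\epsilon,g_u\rangle_n|$, where $g_u(x)$ is any of $u\cdot x$, $|u\cdot x|$ and $(u\cdot x)\,\sgn(\theta\cdot x)$.
\end{lemma}

\begin{proof}
When $\theta\cdot x\ne0$,
$$R_{\theta,\theta+ru}(x)=\big(-r(u\cdot x)\,\sgn(\theta\cdot x)-|\theta\cdot x|\big)_+ .$$
Let $|u|,|u'|\le1$, and let $\tilde X$ be the projection of $X$ on a subspace of dimension $d\wedge3$ containing $\theta,u,u'$. Then
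$$|R_{\theta,\theta+ru}(X)-R_{\theta,\theta+ru'}(X)|\le r|u-u'|\,|\tilde X|\,1\{|\theta\cdot\tilde X|\le r|\tilde X|\}.$$
The event in the indicator is independent of $|\tilde X|$ and has probability at most $r$. After multiplication by the noise, the increment is centered and has $k$-th absolute moment at most $k!\,r\,(C\sigma r|u-u'|)^k$. By Bernstein's inequality, Lemma \ref{chaining} applies with $A_1\asymp\sigma r^{3/2}/\sqrt n$ and $A_2\asymp\sigma r/n$.

For $g_u$ the argument is the same, using $|g_u(x)-g_{u'}(x)|\le|(u-u')\cdot x|$. Finally, given the design, $\Pi\epsilon$ is centered and independent of $\epsilon^\perp$. Jensen's inequality transfers the bound to $\epsilon^\perp$.
\end{proof}

Apply the lemma with $p=3L$ to each $\theta_j$ and each radius $2^i\nu\le3$, $i\ge0$, and use Markov's inequality. Add the $\chi^2$ tail bound for $\Pi\epsilon$. In view of (\ref{decomp}), with probability at least $1-2/n$, every network satisfies
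\begin{equation}\label{noise1}
\langle\epsilon,h\rangle_n\lesssim\sigma\sqrt{s\nu}\,\|h\|_n+\sigma\sqrt\nu\sum_k|\alpha_k|(r_k\vee\nu)^{3/2}.
\end{equation}

\subsection{Bounding the effective sparsity}

The next lemma is deterministic. Its interpolating polynomials are regularized subspace projections, of the kind used in the MUSIC algorithm \cite{Sch} and for Christoffel functions \cite{PBV}.

\begin{lemma}\label{sparsity1}
There is a universal constant $C_1$ such that, for every network,
$$\bar D:=D+2\|a\|_1/n+C_1\Gamma\|h\|$$
is non-negative and
$$\sum_k|\alpha_k|(r_k\vee\nu)^{3/2}\lesssim\bar D+\nu V .$$
\end{lemma}

\begin{proof}
Let $0<\rho\le\Delta$ and let $m=2p\ge6L/\rho^2$ be even. On tensors of order $p$ consider the operators
$$S_\pm:=\sum_{j:\,q_j=\pm1}\theta_j^{\otimes p}(\theta_j^{\otimes p})^T,\qquad T_\pm:=S_\pm(S_\pm+I/n)^{-1},$$
and put $P_\pm(w):=\langle w^{\otimes p},T_\pm w^{\otimes p}\rangle$. The eigenvalues of $T_\pm$ lie in $[0,1]$, and the two ranks add up to at most $s$. Hence $0\le P_\pm\le1$ on the sphere and $|T_+-T_-|\le\sqrt{2s}$.

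If $q_j=1$, then $S_+$ dominates the projection on $\theta_j^{\otimes p}$, so
$$1-P_+(\theta_j)=\frac1n\big\langle\theta_j^{\otimes p},(S_++I/n)^{-1}\theta_j^{\otimes p}\big\rangle\le\frac1n .$$
If $w$ is at distance at least $\rho$ from all positive oracle neurons, then $T_+\preceq nS_+$ gives
$$P_+(w)\le ns\,{\rm e}^{-m\rho^2/2}\le1/n .$$
The same statements hold for $P_-$. So $P:=P_+-P_-$ satisfies $|P|\le1$, $q_jP(\theta_j)\ge1-2/n$ for all $j$, and $|P(w_k)|\le1/2$ whenever $r_k\ge\rho$. By (\ref{CS}),
\begin{equation}\label{tail}
\frac12\sum_{k:\,r_k\ge\rho}|\alpha_k|\le D+\frac{2\|a\|_1}n+\sqrt{2s}\,|u_m| .
\end{equation}

Use this with $\rho_l:=2^{-l}\Delta$ and the degrees $m_l$ of Lemma \ref{Hermite} for $z=6L/\Delta^2$. They satisfy
$$\sum_l\rho_l^3|u_{m_l}|^2\lesssim L^{3/2}\|h\|^2 .$$
In particular $\sqrt s|u_{m_0}|\lesssim\Gamma\|h\|$. For $C_1$ large, the case $l=0$ of (\ref{tail}) therefore gives
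$$\bar D\ge\Gamma\|h\|+\frac12\sum_{r_k\ge\Delta}|\alpha_k| .$$
Multiply (\ref{tail}) by $\rho_l^{3/2}$ and sum over $1\le l\le\lceil\log_2n\rceil$. The Cauchy--Schwarz inequality gives
$$\sum_{1/n\le r_k<\Delta}|\alpha_k|r_k^{3/2}\lesssim\bar D+\sqrt s\,L^{5/4}\|h\|\lesssim\bar D .$$
The neurons with $r_k\le\nu$ contribute at most $\nu V$, and $\nu\ge1/n$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{general}}

We work on the events of (\ref{noise1}) and Lemma \ref{norms}. We have $h\in(V+\|a\|_1){\rm conv}({\cal A})$ and $V\le\|a\|_1+\bar D$, so
\begin{equation}\label{norm1}
\|h\|\lesssim\|h\|_n+\eta(\|a\|_1+\bar D).
\end{equation}
By (\ref{noise1}), Lemma \ref{sparsity1} and the condition on $\lambda$,
$$\langle\epsilon,h\rangle_n-\lambda D\le-\tfrac34\lambda\bar D+C\lambda\Gamma(\|h\|_n+\|h\|)+C\lambda\nu(\|a\|_1+\bar D).$$
Insert (\ref{norm1}) and use $\nu\lesssim\Gamma\eta\le c$ to get
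$$\langle\epsilon,h\rangle_n-\lambda D\le-\tfrac12\lambda\bar D+C\lambda\Gamma(\|h\|_n+\eta\|a\|_1).$$
With (\ref{basic1}) and $2xy\le x^2+y^2$, this proves (i). With (\ref{basic2}) it gives
$$\|h\|_n^2+\lambda\bar D\lesssim\lambda\Gamma(\lambda\Gamma+\eta\|a\|_1).$$
Since $\Gamma\eta\le c$, both $\|h\|_n$ and $\eta\bar D$ are $\lesssim\sqrt{\cal R}$. Now (\ref{norm1}) proves (ii). \qed

\section{Proof of Theorem \ref{sharp}}\label{sharp.proof}

\subsection{Interactions between the cells}

Let $M:=2C_0K$, where $C_0$ is a large universal integer. Call neuron $k$ {\it near} if $r_k\le M^{-1/2}$ and {\it far} otherwise. Put
$$b_j:=\sum_{k\in I_j\text{ near}}\alpha_k\bar w_k-a_j\theta_j .$$
For a vector attached to cell $j$, the superscript $\perp$ denotes its component orthogonal to $\theta_j$. Define
$$B:=\sum_j\big(|\theta_j\cdot b_j|+\sqrt M|b_j^\perp|\big),\qquad F:=\sum_k|\alpha_k|\min(1,Mr_k^2).$$
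For even $P$ we have $\Lambda(P)=\sum_j\Lambda_j(P)$, where $\Lambda_j(P):=\sum_{k\in I_j}\alpha_kP(\bar w_k)-a_jP(\theta_j)$.

By the definition of $K$, every unit vector satisfies $\sum_i(\theta_i\cdot w)^{2K}\le3/2$. On $W_j$ the $j$-th term is the largest. So for $w\in W_j$ and $m\ge4K$,
\begin{equation}\label{decay}
\max_{i\ne j}(\theta_i\cdot w)^{2K}\le\frac34,\qquad\sum_{i\ne j}|\theta_i\cdot w|^{m/2}\le2\Big(\frac34\Big)^{m/(4K)}.
\end{equation}

\begin{lemma}\label{cross}
Let $m\ge M$ be even, and let $v_j\in\R^d$ satisfy $|\theta_j\cdot v_j|\le1$ and $|v_j^\perp|\le\sqrt m$. Put $P_j(w):=(v_j\cdot w)(\theta_j\cdot w)^{m-1}$ and $P:=\sum_jP_j$. Then
$$\Big|\Lambda(P)-\sum_j\Lambda_j(P_j)\Big|\le\frac{B+F}{20},$$
and the symmetric tensor $T$ of $P$ has $|T|^2\le3s$.
\end{lemma}

\begin{proof}
Let $w$ move along a great circle at unit speed. Put $y:=\theta_i\cdot w$, $\omega:=\sqrt{1-y^2}$ and $z:=v_i^\perp\cdot w/\sqrt m$. Then
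$$|y'|\le\omega,\quad y''=-y,\quad|z|\le\omega,\quad|z'|\le1,\quad z''=-z .$$
So the derivative of $P_i$ of order $p\in\{0,1,2\}$ is bounded in absolute value by
$$Cm^{p/2}(1+\sqrt m\,\omega)^3|y|^{m-3}\lesssim m^{p/2}|y|^{m/2},$$
where we used $|y|\le{\rm e}^{-\omega^2/2}$. By (\ref{decay}), the corresponding derivative of $O_j:=P-P_j$ is bounded on $W_j$ by $m^{p/2}e_m$, where $e_m:=C(3/4)^{m/(4K)}$.

The arc from $\theta_j$ to any $w\in W_j$ stays in $W_j$. Taylor's formula along this arc gives
$$|O_j(w)-O_j(\theta_j)\,\theta_j\cdot w-\nabla O_j(\theta_j)\cdot w^\perp|\lesssim me_m|w-\theta_j|^2 .$$
Use this for the near neurons, and $|O_j|\le e_m$ for the far ones. The linear terms, together with $-a_jO_j(\theta_j)$, add up to $O_j(\theta_j)\,\theta_j\cdot b_j+\nabla O_j(\theta_j)\cdot b_j^\perp$. Therefore
$$\sum_j|\Lambda_j(O_j)|\lesssim(m/M)\,e_m\,(B+F).$$
As $C_0$ grows, $(m/M)e_m$ tends to zero uniformly in $m\ge M$ and in $K$. This proves the first claim.

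For the second, $|T|^2=\sum_jv_j\cdot\nabla P(\theta_j)/m$. In the $j$-th term, $P_j$ contributes $(\theta_j\cdot v_j)^2+|v_j^\perp|^2/m\le2$. By Euler's identity and the derivative bound, $O_j$ contributes at most $2e_m\le1$.
\end{proof}

\subsection{The effective sparsity, scale by scale}

In this section let
$$\rho_l:=2^{-l}M^{-1/2},\qquad A_{jl}:=\sum_{k\in I_j:\ \rho_l/2<r_k\le\rho_l}|\alpha_k|,\qquad l\ge0 .$$
The next lemma is deterministic and holds for all arrays $\gamma$, so $\gamma$ may depend on the noise.

\begin{lemma}\label{sparsity2}
There is a universal constant $C_2$ such that, for every network,
$$\tilde D:=D+C_2\sqrt s\,K^{3/4}\|h\|\ge(B+F)/18 .$$
Moreover, for every finitely supported array $\gamma_{jl}\ge0$,
$$\sum_{j,l}\gamma_{jl}\rho_l^{3/2}A_{jl}\lesssim\tilde D\sum_l\rho_l^{3/2}\max_j\gamma_{jl}+\Big(\sum_{j,l}\gamma_{jl}^2\Big)^{1/2}\|h\| .$$
\end{lemma}

\begin{proof}
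Let $\beta\in[0,\infty)^s$, let $m\ge M$ be even, and take $P(w)=\sum_j\beta_jq_j(\theta_j\cdot w)^m$. An entrywise product with a correlation matrix does not increase the operator norm. So $((\theta_i\cdot\theta_j)^m)_{i,j}$ has norm at most $3/2$, and the tensor of $P$ has norm at most $2|\beta|$.

Put $D_j:=\sum_{k\in I_j}|\alpha_k|-|a_j|$, and note that $1-(1-r_k^2/2)^m\ge\min(1,mr_k^2)/3$. Then (\ref{CS}) and Lemma \ref{cross} give
\begin{equation}\label{interp}
\frac13\sum_j\beta_j\sum_{k\in I_j}|\alpha_k|\min(1,mr_k^2)\le\sum_j\beta_jD_j+\|\beta\|_\infty\frac{B+F}{20}+2|\beta||u_m| .
\end{equation}
Take the degrees $m_l$ of Lemma \ref{Hermite} for $z=M$, so that
\begin{equation}\label{energy}
\sum_l\rho_l^3|u_{m_l}|^2\lesssim\|h\|^2 .
\end{equation}
With $m=m_0$ and all $\beta_j=1$, (\ref{interp}) yields
\begin{equation}\label{Fbound}
F\le3D+3(B+F)/20+6\sqrt s\,|u_{m_0}| .
\end{equation}

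Next choose $v_j$ with $|\theta_j\cdot v_j|\le1$, $|v_j^\perp|\le\sqrt M$ and $\sum_jv_j\cdot b_j=B$. Form the polynomials $P_j$ of Lemma \ref{cross} with $m=m_0\le2M$. A near neuron in $I_j$ has $|P_j(\bar w_k)-v_j\cdot\bar w_k|\le2Mr_k^2$, and a far one has $|P_j(\bar w_k)|\le2$. So $\sum_j\Lambda_j(P_j)\ge B-2F$, and
$$B\le2F+(B+F)/20+\sqrt{3s}\,|u_{m_0}| .$$
Combining this with (\ref{Fbound}) gives $B+F\le18D+40\sqrt s|u_{m_0}|$. By (\ref{energy}), the first claim follows.

We have $D_j\ge q_j\theta_j\cdot b_j$, so $\sum_j|D_j|\le D+2B\lesssim\tilde D$. Apply (\ref{interp}) with $m=m_l$ and $\beta_j=\gamma_{jl}$. The neurons counted in $A_{jl}$ have $m_lr_k^2\ge1/4$, so
$$\sum_j\gamma_{jl}A_{jl}\lesssim\tilde D\max_j\gamma_{jl}+\Big(\sum_j\gamma_{jl}^2\Big)^{1/2}|u_{m_l}| .$$
Multiply by $\rho_l^{3/2}$, sum over $l$, and use Cauchy--Schwarz with (\ref{energy}).
\end{proof}

\subsection{Completing the proof of Theorem \ref{sharp}}

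The odd part of $h$ is a linear function $b_0\cdot x$, and $|b_0|\le\|h\|$. We have
\begin{equation}\label{decomp2}
h(x)=b_0\cdot x+\frac12\sum_{j=1}^s(b_j\cdot x)\,\sgn(\theta_j\cdot x)+\frac12\sum_{k\text{ far}}\alpha_k|w_k\cdot x|+\sum_{k\text{ near}}\alpha_kR_k(x).
\end{equation}
By Lemma \ref{sparsity2}, $\sum_{j\ge1}|b_j|+\sum_{k\text{ far}}|\alpha_k|\le18\tilde D$.

{\it The empirical process.} Since $\tau\le c$, we have $\rho_0\ge\nu$. Let $l_*\lesssim L$ be the last index with $\rho_{l_*}\ge\nu$. For $l\le l_*$ put
$$Z_{jl}:=\rho_l^{-3/2}\sup_{|w-\theta_j|\le\rho_l}|\langle\epsilon,R_{\theta_j,w}\rangle_n| .$$
Let $Z_0$ be the largest of the $s+2$ suprema in the last statement of Lemma \ref{process}, with $\theta\in\{\theta_1,\ldots,\theta_s\}$. Put
$$Z_*:=Z_0+\max_jZ_{jl_*}+\sum_{l\le l_*}\rho_l^{3/2}\max_jZ_{jl}.$$
Lemma \ref{process}, with $p=2+t+\log s$ and with $p'=2+t$, gives
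$$\|Z_*\|_{L_p}\lesssim\sigma\sqrt{\frac{d+t+\log s}n},\qquad\Big\|\Big(\sum_{j,l}Z_{jl}^2\Big)^{1/2}\Big\|_{L_{p'}}\lesssim\sigma\sqrt{\frac{s(d+t)L}n}.$$
For the first bound we used $s^{1/p}\le{\rm e}$, and for the second Minkowski's inequality in $L_{p'/2}$. With probability at least $1-{\rm e}^{-t}$, neither variable exceeds ${\rm e}$ times its norm. We work on this event and on that of Lemma \ref{norms}.

Apply Lemma \ref{sparsity2} to (\ref{decomp2}) with $\gamma_{jl}=Z_{jl}$. The neurons with $r_k\le\rho_{l_*}/2$ contribute $\lesssim Z_*\nu^{3/2}V$. Hence
$$\langle\epsilon,h\rangle_n\lesssim Z_*(\|h\|+\tilde D+\nu^{3/2}V)+\Big(\sum_{j,l}Z_{jl}^2\Big)^{1/2}\|h\| .$$
Write $\delta=\delta(t)$. By the condition on $\lambda$ and because $\nu\le\tau$,
\begin{equation}\label{noise2}
\langle\epsilon,h\rangle_n-\lambda D\le-\tfrac34\lambda\tilde D+C\delta\|h\|+\lambda\tau^{3/2}V .
\end{equation}

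{\it The two norms.} We have $R_k\in r_k{\cal A}$. Lemma \ref{sparsity2} with $\gamma_{jl}=1\{l\le l_*\}$ gives
$$\sum_{k\text{ near}}|\alpha_k|r_k\le\tau V+\tau^{-1/2}\sum_j\sum_{l\le l_*}\rho_l^{3/2}A_{jl}\lesssim\tau V+\tau^{-1/2}\big(\tilde D+\sqrt{sL}\,\|h\|\big).$$
By (\ref{decomp2}), Lemma \ref{norms} applies to $h$ with $H$ a constant multiple of the right side. Put $G^2:=s(K^{3/2}+L)$, so that $\eta\tau^{-1/2}=1/(G\sqrt L)$. The coefficient of $\|h\|$ in $\eta H$ is $\lesssim L^{-1/2}$, and this term can be absorbed. Thus
\begin{equation}\label{norm2}
\|h\|\lesssim\|h\|_n+\frac{\tilde D+\tau^{3/2}V}{G\sqrt L}.
\end{equation}

{\it Conclusion.} Insert (\ref{norm2}) in (\ref{noise2}), and use $\delta\lesssim\lambda G$, $V\le\|a\|_1+\tilde D$ and $\tau\le c$. We obtain
$$\langle\epsilon,h\rangle_n-\lambda D\le-\tfrac12\lambda\tilde D+C\delta\|h\|_n+2\lambda\tau^{3/2}\|a\|_1 .$$
Also $2\lambda\tau^{3/2}\|a\|_1\le\lambda^2s+\tau^3|a|^2\le{\cal R}$. So (\ref{basic1}) gives (i). From (\ref{basic2}) we get
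$$\|h\|_n^2+\lambda\tilde D\lesssim\delta^2+\lambda\tau^{3/2}\|a\|_1 .$$
Hence $\|h\|_n$, $\tilde D/G$ and $\tau^{3/2}V/G$ are all $\lesssim\delta+\tau^{3/2}|a|$, and (\ref{norm2}) gives (ii). \qed

\section{Proofs of Theorem \ref{lower} and Proposition \ref{separation}}\label{lower.proof}

Splitting a neuron in two changes a network by a multiple of the tent function
$$T_{w,r,e}:=\phi_{w+re}+\phi_{w-re}-2\phi_w,\qquad T_{w,r,e}(x)=(r|e\cdot x|-|w\cdot x|)_+ .$$
The split costs at most $\lambda r^2$ in penalty, while its correlation with the noise can be of order $\sigma r^{3/2}\sqrt{d/n}$. We show that the estimator must therefore fit noise at $\asymp L$ scales around each oracle neuron.

In the next two subsections we rescale so that $\sigma=1$. We write $\tilde O(x)$ for a quantity bounded by $(QL)^{C'}x$, where $C'$ is universal and does not depend on the constant in the condition $n\ge Q^C$. Taking that constant large makes $\tilde O(n^{-b})\le n^{-b/2}$ for each of the exponents $b>0$ below.

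\subsection{The noise along the tent functions}

Let ${\cal D}$ be the set of powers of 2 in $[n^{-1/20},n^{-1/40}]$, and put $J:=s|{\cal D}|\asymp sL$. For each $j$ choose a set ${\cal E}_j$ of unit vectors orthogonal to $\theta_j$, with $|e\cdot e'|\le1/2$ for distinct elements and $\log(1+|{\cal E}_j|)\asymp d$. Put $g_{jre}:=r^{-3/2}T_{\theta_j,r,e}$.

\begin{lemma}\label{tents}
With probability at least $1-n^{-c}$, the following holds for every $\zeta\in\{\pm1\}^s$. There is a sum $U$ of terms $\zeta_jg_{jre}$, with $e\in{\cal E}_j$ and at most one term for each pair $(j,r)\in\{1,\ldots,s\}\times{\cal D}$, such that
$$\|U\|_n\lesssim\sqrt J,\qquad\langle\epsilon,U\rangle_n\gtrsim J\sqrt{d/n}.$$
\end{lemma}

\begin{proof}
We have $0\le T_{\theta,r,e}(x)\le r|e\cdot x|\,1\{|\theta\cdot x|\le r|e\cdot x|\}$. For $r'\le r$ this gives
$$\EE\,g_{jre}g_{jr'e'}\lesssim\sqrt{r'/r}.$$
For $i\ne j$, the joint density of $\theta_i\cdot X$ and $\theta_j\cdot X$ is $\lesssim\sqrt K$ by (\ref{decay}). Truncating $|e\cdot X|$ and $|e'\cdot X|$ at $L$ then gives
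$$\EE\,g_{ire}g_{jr'e'}=\tilde O(\sqrt{rr'})=\tilde O(n^{-1/40}).$$
For $e\ne e'$ in ${\cal E}_j$, the event $\{|e\cdot X|\ge2,\ |e'\cdot X|\le1,\ |\theta_j\cdot X|\le r\}$ has probability $\gtrsim r$, and on it the two tents differ by at least $r$. So $\|g_{jre}-g_{jre'}\|\gtrsim1$. In the same way $\|g_{jre}\|\gtrsim1$.

Each product of two of these functions has sub-exponential norm $\lesssim n^{1/20}$. By Bernstein's inequality and a union bound, with probability at least $1-1/n$, all empirical inner products are within $\tilde O(n^{-9/20})$ of their means. Fix such a design. The lower bounds above then hold for $\|\cdot\|_n$. For every choice of one $e$ per pair $(j,r)$, the empirical Gram matrix has non-negative entries and bounded row sums. So every sum $U$ of the stated form has $\|U\|_n\lesssim\sqrt J$.

The maximum of $\langle\epsilon,U\rangle_n$ over these sums is
$$\sum_{j,r}\max\Big(0,\ \max_{e\in{\cal E}_j}\zeta_j\langle\epsilon,g_{jre}\rangle_n\Big).$$
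By Sudakov's inequality its conditional mean is $\gtrsim J\sqrt{d/n}$. As a function of $\epsilon$ it is $C\sqrt{J/n}$-Lipschitz. It therefore falls below half its mean with probability at most ${\rm e}^{-cJd}$. Since $J\asymp sL$, a union bound over $\zeta$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

With probability at least $1-C/n$ we have $\|\epsilon\|_n\le2$, $\|u\cdot x\|_n\le2|u|$ for all $u$, and
\begin{equation}\label{modulus}
|\langle\epsilon,\phi_w-\phi_{w'}\rangle_n|\lesssim\sqrt{dL/n}\,\big(|w-w'|+n^{-1/2}\big)\quad\text{for all }|w|,|w'|\le2 .
\end{equation}
The last bound follows from the first two by the conditional Gaussian tail bound on a $1/n$-net. We work on this event and on those of Lemmas \ref{norms} and \ref{tents}. None of them depends on $\lambda$.

Fix $\lambda>0$ and let $f=\hat f$, so that $Y-\hat f=\epsilon-h$. We may assume $\|h\|_n^2\le sdL/n$. We claim that there are signs $\zeta_j$ such that
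\begin{equation}\label{claim}
\zeta_j\langle\epsilon-h,g_{jre}\rangle_n\le n^{-1/2-1/160}\quad\text{for all }j,\ r\in{\cal D},\ e\in{\cal E}_j .
\end{equation}

If $\lambda<n^{-3/5}$, then (\ref{KKT}) bounds the left side by $5\lambda r^{-3/2}\le5n^{-1/2-1/40}$, for either sign.

Now let $\lambda\ge n^{-3/5}$. By (\ref{basic2}), $V\le\|a\|_1+2\|h\|_n/\lambda=\tilde O(n^{1/10})$. Lemma \ref{norms} then gives $\|h\|=\tilde O(n^{-2/5})$. Suppose that, for some $j$, every neuron has $\dist(w_k,\theta_j)>n^{-1/10}$. Take $P(w)=(\theta_j\cdot w)^m$ with $m=2\lceil2Ln^{1/5}\rceil$. Then $P\le n^{-2}$ at every $w_k$, and by (\ref{decay}) also at every $\theta_i$ with $i\ne j$. By (\ref{CS}) and Lemma \ref{Hermite},
$$|a_j|\le n^{-2}(V+\|a\|_1)+Cm^{5/4}\|h\|=\tilde O(n^{-3/20}).$$
This contradicts $|a_j|\ge1/Q$.

So for each $j$ there is a neuron $k$ with $\dist(w_k,\theta_j)\le n^{-1/10}$. Put $\zeta_j:=\sgn(\alpha_k)$. The equality in (\ref{KKT}), together with (\ref{modulus}) for $w'=0$, shows that $\lambda=\tilde O(n^{-1/2})$. Both parts of (\ref{KKT}) give
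$$\zeta_j\langle\epsilon-h,T_{w_k,r,e}\rangle_n\le\lambda\big(|w_k+re|+|w_k-re|-2\big)\le\lambda r^2 .$$
The tent is even in $w$. By (\ref{modulus}) and the bound on $\|h\|_n$, replacing $w_k$ by $\theta_j$ changes the left side by $\tilde O(n^{-3/5})$. After division by $r^{3/2}$, the total bound is $\tilde O(n^{-1/2-1/80})$. This proves (\ref{claim}).

Take the function $U$ of Lemma \ref{tents} for these signs. By (\ref{claim}),
$$cJ\sqrt{d/n}\le\langle\epsilon,U\rangle_n\le\langle h,U\rangle_n+Jn^{-1/2-1/160}\le C\sqrt J\,\|h\|_n+Jn^{-1/2-1/160}.$$
Hence $\|h\|_n^2\gtrsim Jd/n\asymp sdL/n$. \qed

\subsection{Proof of Proposition \ref{separation}}

Take orthonormal $\theta,e$ and $f^0=\f=bT_{\theta,r,e}$ with $b>0$. This network has $s=3$, $\Delta\asymp r$, $K\lesssim r^{-2}$, $4b\le\|a\|_1\le5b$ and $\|f^0\|^2\lesssim b^2r^3$. By Markov's inequality and Lemma \ref{process}, with probability at least $0.9$,
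$$\|f^0\|_n^2\le C_3b^2r^3,\qquad\sup_{|w|=1}|\langle\epsilon,\phi_w\rangle_n|\le\lambda/2,$$
where $C_3$ is universal. Comparing $\hat f$ with the zero network gives
$$\lambda V\le\langle\epsilon,\hat f\rangle_n+\|f^0\|_n^2/2\le\lambda V/2+C_3b^2r^3/2 .$$
Choose $b=\lambda/(C_3r^3)$. Then $V\le b$, so $D\le-3b$. Lemma \ref{sparsity2} gives $\tilde D\ge0$, and therefore $\|h\|\gtrsim bK^{-3/4}\gtrsim\lambda r^{-3/2}$. \qed

\end{document}
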